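\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\subheading}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\suba}{\mathcal{F}_{sa}}
\newcommand{\key}{\operatorname{key}}

\title{Cost-Oblivious Storage Reallocation Without Size Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A storage system can reclaim the holes left by deletions by moving the
objects that remain. Bender, Farach-Colton, Fekete, Fineman, and Gilbert
showed that it can do so efficiently without knowing what a move costs.
Their algorithm keeps the footprint within a factor $1+\epsilon$ of
optimal and spends $O((1/\epsilon)\log(1/\epsilon))$ times the
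allocation cost on moves, for all monotone subadditive cost functions
at once.

This paper gives a simpler proof of their theorem. The objects are
sorted by size and cut into groups of equal cardinality, each with a
buffer of twice its average object size. Every request then pays for at
most two groups. The algorithm is deterministic, and the same proof
improves the cost ratio to $O(1/\epsilon)$.
\end{abstract}

\section{Introduction}

When a database frees a block of storage, the hole may be the wrong size
for the blocks that arrive later. Over time, the data can spread across
much more space than it needs. Moving blocks repairs the damage, but the
price of a move depends on the device. It may be proportional to the
size of the block, nearly independent of it, or somewhere in between.

\subheading{Cost-oblivious storage reallocation}
Bender, Farach-Colton, Fekete, Fineman, and Gilbert~\cite{BFFFG} proved
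that one algorithm serves all of these cases. They arrange the objects
in power-of-two size classes and follow each class with a buffer
proportional to its volume. Updates collect in the buffers until an
overflow causes a suffix of the array to be rebuilt.

The delicate part of their analysis concerns classes with few objects.
The buffer of such a class may be too small for even one update, so the
class may be rebuilt with nothing in its buffer to pay for the work.
They charge that work to an update that skipped the buffer, and show
that an update is charged in this way for $O(\log(1/\epsilon))$ classes.
We group the objects by rank instead, which makes the buffers large
enough by construction.

\subheading{Formalization}
We use the model of~\cite{BFFFG}. Starting from an empty, unbounded
array, an online sequence of requests inserts and deletes objects. An
object $x$ has a positive integer size $|x|$, and is \defn{active} from
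its insertion until its deletion. After each request, the active
objects must occupy disjoint intervals of the array. The
\defn{footprint} is the largest occupied address. Its optimal value is
the \defn{volume} $V$, the total size of the active objects.

Allocating or moving an object of size $w$ costs $f(w)$. The function
$f$ belongs to the class $\suba$ of nondecreasing functions with
$f(u+v)\le f(u)+f(v)$; such functions are nonnegative. The
\defn{reallocation cost} of a request is the cost of moving the objects
whose positions it changes. The \defn{allocation cost} $A$ is the sum of
$f(|x|)$ over all objects $x$ inserted so far, deleted or not.

An algorithm is \defn{cost oblivious} if its execution is independent
of $f$. It is \defn{$(\suba,a,b)$-competitive} if, after every request
and for every $f\in\suba$, the footprint is at most $aV$ and the total
reallocation cost is at most $bA$.

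\subheading{Results}
The main theorem of~\cite{BFFFG} gives a cost-oblivious algorithm with
$a=1+\epsilon$ and $b=O((1/\epsilon)\log(1/\epsilon))$, for any
$0<\epsilon\le 1/2$. We prove the following, using no outside results.
\begin{itemize}
\item A deterministic cost-oblivious algorithm achieves $a=1+\epsilon$
  and $b=32/\epsilon+25$. Since $\log_2(1/\epsilon)\ge1$, this implies
  the theorem of~\cite{BFFFG}.
\item The ratio $O(1/\epsilon)$ persists when objects are moved one at
  a time and temporary space counts toward the footprint.
\end{itemize}
The algorithm needs no size classes, no rule for creating a new largest
class, and no scan of the buffers to find where a rebuild should begin.
The analysis does not count skipped buffers or compare costs per unit
size. We do not treat the checkpointing and deamortization extensions
of~\cite{BFFFG}.

\subheading{Related work}
We first credit the ideas that we reuse.

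\smallskip\noindent\emph{Sources of the construction.}
The framework comes from Bender et al.~\cite{BFFFG}: payloads alternate
with buffers, updates spill toward larger objects, a deletion leaves a
dummy record, and an overflow flushes a suffix. The order of moves in
Corollary~\ref{cor:moves} is also theirs. Cutting a sorted list into
groups of equal cardinality is the linear grouping of Fernandez de la
Vega and Lueker~\cite{FL}. Closing a bin as soon as an item fails to fit
is the Next Fit rule of bin packing~\cite{Johnson}. Our contribution is
to combine these two devices with that framework, and to give the
resulting charging argument.

\smallskip\noindent\emph{Dynamic memory allocation.}
If objects cannot move, the best competitive ratio for the footprint is
logarithmic~\cite{Robson}, even with randomization~\cite{BCFKKW}.
Bender, Fekete, Kamphans, and Schweer~\cite{BFKS} use size classes and
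buffers for reallocation when all moves cost the same. Cost-oblivious
reallocation has also been studied for the sum of completion times in
scheduling~\cite{BFFFG15}.

\smallskip\noindent\emph{Reallocation with linear cost.}
For $f(w)=w$ and a fixed memory that is at most $1-\epsilon$ full, a
folklore averaging argument gives overhead $O(1/\epsilon)$;
see~\cite{FKSW}. It compacts an interval of length $O(w/\epsilon)$ to
insert an object of size $w$. That interval may hold very many small
objects, so the argument does not cover costs such as $f(w)=1$.
Following Kuszmaul~\cite{Kuszmaul} and Farach-Colton, Kuszmaul,
Sheffield, and Westover~\cite{FKSW}, Jin~\cite{Jin} obtained expected
overhead polylogarithmic in $1/\epsilon$. These randomized bounds are
also for linear cost. For the whole class $\suba$, the proof
in~\cite{BFFFG} is the only earlier one we know.

\section{Footprint Minimization}

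This section describes the algorithm and proves its space and cost
bounds.

\begin{theorem}\label{thm:main}
For every $0<\epsilon\le1/2$, some deterministic cost-oblivious
algorithm is $(\suba,\,1+\epsilon,\,32/\epsilon+25)$-competitive.
\end{theorem}

The only parameter of the algorithm is $k=2+\lceil4/\epsilon\rceil$.

\subheading{Intuition}
Sort the objects by size, and give every $k$ consecutive objects a
buffer of twice their average size. The buffers add only a $2/k$
fraction to the space. By subadditivity, updates that fill half of a
buffer can pay for moving its group, at $O(k)$ times their own cost.

An update may be too large for the buffer of its own group. But in any
later group of $k$ objects, the average size is at least the size of the
update. Such a group turns the update away only if its buffer is already
half full, and then the group has been paid for.

\subheading{Overview and invariants}
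The \defn{key} of an object is the pair (size, time of insertion), and
keys are compared lexicographically. A deleted object is marked
\defn{dead}, and its cells stay reserved until a flush discards it. The
deletion also creates a \defn{dummy} with the same size and key. Objects
and dummies are both called \defn{items}.

A prefix of the array is divided into consecutive \defn{regions}. A
region $R$ consists of a \defn{payload} followed by a \defn{buffer}. The
payload is a contiguous sequence of objects, fixed when $R$ is created.
Let $P_R$ be their total size, including any that have since died. The
buffer has $\lfloor 2P_R/k\rfloor$ cells and is filled from left to
right.

Every region but the last has exactly $k$ payload objects, and its
\defn{pivot} is the largest of their keys. The last region has fewer
than $k$ payload objects and pivot $\infty$. A region is \defn{open}
when created and may later be \defn{closed}. Initially there is one
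region, which is open and has length zero.

\begin{invariant}\label{inv}
Between requests, the last region is open, and:
\begin{enumerate}
\item[(a)] For each open region $R$, a stored item lies in a region
  after $R$ if and only if its key exceeds the pivot of $R$.
\item[(b)] Each dead object still in the array has its dummy in some
  buffer.
\end{enumerate}
\end{invariant}

\subheading{Allocating and deallocating}
Each request produces one item $x$: the new object for an insertion, or
the dummy for a deletion. The request \defn{visits}, from left to right,
the open regions whose pivots are at least $\key(x)$. If $x$ fits in the
unused part of the visited buffer, append it there and stop. Otherwise,
close that region and continue. If the last region gets closed, perform
a flush.

\subheading{Buffer flush}
Remove the maximal suffix of closed regions, discarding its dead objects
and dummies. Take its active objects, together with $x$ if the request
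is an insertion, and sort them by key. Cut the sorted list into groups
of $k$, followed by one group of fewer than $k$, which may be empty.
Starting where the suffix began, lay out these groups as the payloads of
new open regions with empty buffers.

\subheading{Analysis}
The algorithm is deterministic and never consults $f$. We check the
invariant, then bound the space, and then bound the cost.
Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:space}
and~\ref{lem:cost}, because $8k+1\le32/\epsilon+25$.

\begin{lemma}\label{lem:inv}
The algorithm maintains Invariant~\ref{inv}.
\end{lemma}

\begin{proof}
The invariant holds initially, and every request leaves the last region
open. Assume (a) and (b) before a request with item $x$. A finite pivot
is the key of an item in its own region, so by (a) the pivots of the
open regions increase from left to right. Closing a region cannot
violate~(a).

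Suppose $x$ is placed in the buffer of a region $Q$. The regions still
open before $Q$ have pivots below $\key(x)$, while $Q$ and the open
regions after it have pivots at least $\key(x)$. Thus (a) holds. So does
(b), since a newly dead object has $x$ as its dummy.

Suppose instead that there is a flush. Let $p$ be the pivot of the last
region that stayed open, or $-\infty$ if there is none. Every visited
region was closed, so $\key(x)>p$. By (a), the removed suffix holds
exactly the stored items with keys above $p$. It therefore includes the
object being deleted, if any, and it includes an older dead object if
and only if it includes that object's dummy. This proves~(b). The
surviving regions hold only keys at most $p$, and the new regions hold
only keys above $p$, in increasing order. This proves (a), both for the
new regions and for the surviving open regions, whose pivots are at
most~$p$.
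\end{proof}

\begin{lemma}\label{lem:space}
After each request, the regions have total length at most
$(1+\epsilon)V$.
\end{lemma}

\begin{proof}
Let $P$ and $B$ be the total lengths of the payloads and the buffers, so
that $B\le2P/k$. By Invariant~\ref{inv}(b), the dead objects have total
size at most $B$. Hence $V\ge P-B\ge(1-2/k)P$, and
\[
  P+B\;\le\;\frac{1+2/k}{1-2/k}\,V
     \;=\;\Bigl(1+\frac{4}{k-2}\Bigr)V\;\le\;(1+\epsilon)V. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
For every $f\in\suba$, moving all active objects of the removed regions
at every flush costs at most $(8k+1)A$ in total.
\end{lemma}

\begin{proof}
An object moves out of a buffer at most once, since it then stays in
payloads for the rest of its life. These moves cost at most $A$. To pay
for the moves out of payloads, \emph{charge each request to the first
and the last region that it visits}. By the size of a request we mean
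the size of its item.

Consider a region $R$ removed by a flush. Let $w_1,\dots,w_m$ be the
sizes of the requests charged to $R$, and let $W$ be their sum. We claim
that
\begin{equation}\label{eq:paid}
  W>P_R/k.
\end{equation}
Let $x$ be the item that closed $R$, and let $L$ be the total size of
the items in the buffer of $R$. The requests that placed these items are
charged to $R$, so $W\ge L$. Since $x$ did not fit and sizes are
integers,
\[
  L+|x|>2P_R/k.
\]
If the request of $x$ is also charged to $R$, then $W\ge L+|x|$, and
\eqref{eq:paid} follows. Otherwise, that request visited both a region
before $R$ and a region after $R$. The later visit shows that $R$ has
exactly $k$ payload objects. The earlier visit shows, by
Invariant~\ref{inv}(a) at the start of the request, that all their keys
exceed $\key(x)$. Thus $|x|\le P_R/k$, and $W\ge L>P_R/k$ as claimed.

An object of size $w$ costs $f(w)\le\lceil w/W\rceil f(W)\le(1+w/W)f(W)$,
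by monotonicity and subadditivity. The payload of $R$ has at most $k$
objects, so by \eqref{eq:paid} moving it costs at most
\[
  (k+P_R/W)\,f(W)\;\le\;2k\,f(W)\;\le\;2k\sum_{i=1}^m f(w_i).
\]
Each region is removed at most once, each request is charged to at most
two regions, and each inserted object accounts for at most two requests.
Summing over the removed regions bounds the cost of the payload moves by
$2k\cdot2\cdot2\cdot A=8kA$.
\end{proof}

\subsection*{Corollary: Moving One Object at a Time}

The proof of Theorem~\ref{thm:main} is complete. The model looks only at
the allocations between requests, but Bender et al.\ also show how to
carry out their flush in little working space. Their procedure applies
here as well. As in their basic algorithm, a moving object may overlap
its own old position.

\begin{corollary}\label{cor:moves}
Let $V$ and $V'$ be the volumes before and after a request that causes a
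flush. The flush can be performed one move at a time, with at most two
moves per flushed object and without overwriting any other active
object, within the first $(1+3\epsilon/2)\max\{V,V'\}$ cells.
\end{corollary}

\begin{proof}
Let $E$ be the larger of the total lengths of the regions before and
after the request. Lemma~\ref{lem:space} gives
$E\le(1+\epsilon)\max\{V,V'\}$. Its proof shows that the old buffers
have total length at most $2V/(k-2)\le\epsilon V/2$. Treat the active
objects of the suffix as follows.
\begin{enumerate}
\item Park the buffered objects contiguously just beyond address $E$.
\item From left to right, pack the payload objects against the start of
  the suffix.
\item From right to left, move the payload objects to their final
  positions.
\item Put the parked objects, and the new object if there is one, in
  their final positions.
\end{enumerate}
As shown in the proof of Lemma~\ref{lem:inv}, each flush lays out sorted
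keys that exceed all keys in the surviving regions. So the payload
objects are always in key order across the array, and a flush preserves
their relative order. Hence step~3 moves objects only to the right and
causes no collisions.
\end{proof}

This procedure at most doubles the bound of Lemma~\ref{lem:cost}.
Running the algorithm with $2\epsilon/3$ in place of $\epsilon$ thus
keeps even the working space within $(1+\epsilon)\max\{V,V'\}$, at total
cost $O(A/\epsilon)$.

\end{document}
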